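\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ron}{R_{\mathrm{on}}}
\newcommand{\Roff}{R_{\mathrm{off}}}
\DeclareMathOperator{\ArgMax}{ArgMax}

\title{Learning from mistakes at any size: co-design of memristive networks that are trained optimally from their terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\bf
A memristive network trained through its inputs and outputs alone needs no selectors and no wiring to its hidden layer. Barrows, Lin, Caravelli and Chialvo showed that learning-from-mistakes can train small networks of this kind, that its success falls rapidly with size, and that pruning helps. Here we prove that co-design can remove the dependence on size. For $N$ inputs and $K$ outputs we construct an all-memristive network with $O(\log K)$ hidden nodes and one bias input, together with a memoryless two-pulse correction. It learns each of the $K^N$ patterns with at most $N(K-1)$ mistakes and can be retrained indefinitely. At every size the winning current exceeds all others by at least 15\%. The mistake bound is the best possible, and for $K\le N$ the number of devices is optimal up to a constant factor. The mechanism is a conservation law that survives saturation and lets a device without a voltage threshold be addressed as if it had one. The same law gives a necessary and sufficient condition for local controllability of an arbitrary network. All results are analytical and concern ideal devices.
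\end{quote}

\section*{Introduction}

A brain improves its behavior although no teacher can reach its synapses. Learning-from-mistakes is a simple model of how this might happen: a correct response changes nothing, and a wrong response weakens the path that produced it \cite{CB,BC}. The idea is attractive for neuromorphic hardware, where connecting every device to a controller is costly. Memristive devices are a natural substrate, since the current that carries a signal can also change the resistance it passes through \cite{Strukov}.

Carbajal, Martin and Chialvo simulated the rule with threshold devices, training four inputs and four outputs with hundreds of hidden nodes \cite{Carbajal}. Nikiruy et al.\ realized it with CMOS control of the hidden layer \cite{Nikiruy}. Barrows et al.\ then trained a purely memristive $2\times4\times2$ circuit from its terminals \cite{Barrows}. Their simulations, with up to four inputs and outputs, showed success falling quickly with size and recovering in part when the network was pruned. They described a trade-off between capacity and controllability, traced it to cycles in the circuit, and left scalability open.

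Existing theory does not settle the question. Kirchhoff's laws limit the number of independent memory variables in a circuit \cite{mise}. Heidema, van Waarde and Besselink proved that a crossbar of unbounded flux-controlled memristors cannot reach all of its states without switches, and their writing procedures use a switch at each device \cite{H1,H2}. Boundary-only training has been developed for other adaptive resistor networks \cite{Ezraty}. For contrastive rules, which update each edge separately and address regression tasks, recent guarantees in the presence of hidden nodes give local convergence \cite{McGinnis} or convergence of a subsequence to a stationary point \cite{vW}. We know of no finite-time guarantee for training a memristive hidden layer from the terminals.

In this work we give such a guarantee, with optimal bounds. We keep the device equation, the winner-take-all readout and the right-or-wrong feedback of Ref.~\cite{Barrows}, and we redesign the wiring and the correction pulses. The resource we use is the hard limit of the devices at $\Ron$. We also show that learning all patterns at a fixed margin is impossible in large networks unless the devices are driven into their limits.

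\section*{Results}

\subsection*{Learning-from-mistakes}

The network has $N$ inputs, one hidden layer and $K$ outputs, labeled $0,\dots,K-1$. A \emph{pattern} assigns an output to each input. An input is read by biasing it and grounding all other terminals. The response is the output $b$ with the largest current. It has \emph{margin} $\mu$ if $I_b\ge(1+\mu)I_a$ for every $a\ne b$. The teacher says only whether the response is right.

The devices are the linear, threshold-free memristors of Ref.~\cite{Barrows}. They share $\Ron$ and $\Roff$, and we write $\kappa=\Roff/\Ron$. Their learning parameters $\beta_e$ are unknown and may differ by a factor up to $\rho$, which we take to be an integer. In the units given in the Methods, device $e$ has conductance
\begin{equation}
g_e=\frac{\Ron}{R_e}=\frac1{\sqrt{1+k_ez_e}},\qquad \dot z_e=-v_e,\qquad \frac1\rho\le k_e\le1, \label{eq:dev}
\end{equation}
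where $v_e$ is its voltage. We call $z_e$ the \emph{depth} of the device. It stops at $0$, where $R_e=\Ron$, and at $(\kappa^2-1)/k_e$, where $R_e=\Roff$. All devices point from the inputs towards the outputs.

We take $K$ even; an odd $K$ is handled by adding an output that is never used. The co-designed network has three parts.
\begin{enumerate}
\item Every input is wired to each of $M=2n$ hidden nodes. We call these $NM$ devices the \emph{synapses}.
\item The second layer is pruned. The hidden nodes form $n$ pairs, and the two nodes of a pair are wired to complementary halves of the outputs. Any two outputs must fall in different halves for at least $n/3$ pairs. Such a wiring exists with $n=\lceil36\ln K\rceil$. For $K=4$, the three possible splittings suffice.
\item One additional input, the \emph{bias}, is wired to each hidden node by $J=20\rho N$ devices in parallel.
\end{enumerate}
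Each hidden node thus meets $q=K/2$ outputs and $D=N+J+q$ devices. We write $C_a$ for the set of $n$ hidden nodes wired to output $a$.

Let $h=10\rho$. For an input $i$ and an output $b$, the pulse $P_{ib}(v;\sigma,\tau)$ applies the following potentials for one unit of time:
\begin{equation}
\begin{array}{ll@{\qquad}ll}
\text{input } i: & v, & \text{output } b: & -4Dh+D(\sigma-\tau),\\
\text{other inputs}: & 0, & \text{other outputs}: & -4Dh,\\
\text{bias}: & (4qDh+D\tau-v)/J. &&
\end{array}\label{eq:pulse}
\end{equation}
This is a signal on one input and one output, added to a uniform forward bias. If all conductances were equal, it would bring the hidden nodes in $C_b$ to potential $\sigma$ and the others to $\tau$. A correction consists of a regrowth pulse followed by a pruning pulse,
\begin{equation}
\mathrm{Write}(i,b):\qquad P_{ib}(2h;h,0),\quad\text{then}\quad P_{ib}(-h;-h,0). \label{eq:write}
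\end{equation}
Training is given in Algorithm~\ref{alg}. The controller knows neither the target, nor the individual $\beta_e$, nor the sets $C_a$, and it remembers nothing between corrections.

\begin{algorithm}[h]
\caption{Learning-from-mistakes with two-pulse corrections.}\label{alg}
Once only: reset (Methods), then Write$(i,0)$ for every input $i$\;
\While{inputs are presented}{
read the presented input $i$ and set $a\gets\ArgMax(\vec I)$\;
\If{$a$ is wrong}{Write$(i,\;a+1 \bmod K)$\;}
}
\end{algorithm}

\subsection*{Training}

Our main result is the following. All proofs are given in the Supplementary Theory.

\begin{theorem}\label{th:train}
Let $\kappa\ge5\sqrt\rho$. For every $N$ and $K$, every choice of the $\beta_e$ within a factor $\rho$, and every initial state, Algorithm~\ref{alg} has these properties.
\begin{enumerate}
\item[(a)] After initialization, every response has margin at least $0.15$.
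\item[(b)] Every pattern is learned with at most $N(K-1)$ mistakes, in any order of presentation. An input that gives the right response continues to do so while the pattern is unchanged.
\item[(c)] The pattern may be replaced any number of times, without a reset, and (a) and (b) hold for each new pattern.
\end{enumerate}
\end{theorem}

The simulations of Ref.~\cite{Barrows} have $\rho=3$ and $\kappa$ of order $10^3$, while the theorem requires only $\kappa\ge8.7$ for that spread. If inputs are drawn at random, as they are there, the expected number of presentations needed is at most $N(K-1)(1+\ln N)$.

\subsubsection*{The capacity of larger networks}

Barrows et al.\ distinguish learnable patterns, which some choice of resistances realizes, from trainable patterns, which can be reached from the terminals. In the present network all $K^N$ patterns are trainable, using $M(N+J+K/2)=O((\rho N+K)\log K)$ devices. The next result shows how little can be improved.

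\begin{theorem}\label{th:opt}
Fix $\mu>0$ and let $\delta=\frac13\ln(1+\mu)$.
\begin{enumerate}
\item[(a)] Any deterministic learner with right-or-wrong feedback can be forced to make $N(K-1)$ mistakes. For a uniformly random pattern, any learner makes at least $N(K-1)/2$ on average before it has learned the pattern. Algorithm~\ref{alg} attains both values.
\item[(b)] A two-layer network that realizes all $K^N$ patterns with margin $\mu$ has at least $N\ln K/\ln(1+\delta^{-1}\ln\kappa)$ devices.
\item[(c)] Consider a two-layer network with $T$ terminals, in which every input shares a hidden node with every output. From a given initial state, protocols that never hold a device at $\Ron$ or $\Roff$ reach at most $(1+8\rho\kappa^2/\delta)^{T-1}$ patterns with margin $\mu$, however many hidden nodes there are.
\end{enumerate}
\end{theorem}

For $K\le N$ and fixed device parameters, part (b) shows that the device count has the optimal order, $N\log K$. For $K=N$, the bound in part (c) is only exponential in $N$, whereas there are $N!$ one-to-one patterns. Without saturation, the trainable fraction therefore tends to zero faster than exponentially. This is an asymptotic statement and does not describe the runs of Ref.~\cite{Barrows}, in which devices are driven towards their limits.

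\subsubsection*{Learning contrasting weights}

A correction must create contrast among the synapses of one input without erasing the contrast stored for the others. Since the devices have no threshold, the other synapses do move during a correction. The difficulty is to show that the disturbance does not build up.

Consider any network, of any depth, whose devices all start at $\Ron$. Let $\Phi(t)$ be the time integral of the terminal potentials and $\phi_e(t)$ that of $v_e$. Split the edge--node incidence matrix into a hidden part $B_h$ and a terminal part $B_t$, and define
\begin{equation}
\Pi=B_h(B_h^tB_h)^{-1}B_h^t,\qquad L=(I-\Pi)B_t,\qquad \gamma_e(z)=\int_0^z(1-g_e(y))\,dy .
\end{equation}
Here $I-\Pi$ is the loop projection operator \cite{CTD} of the circuit with its terminals joined. The matrix $L$ gives the device voltages in the \emph{reference circuit}, which has the same graph and equal, fixed resistors. Define the \emph{reference depth}
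\begin{equation}
Z_e(t)=\max_{0\le s\le t}\big[L\Phi(s)-L\Phi(t)\big]_e . \label{eq:Z}
\end{equation}

\begin{theorem}\label{th:cons}
For any terminal protocol, as long as no device has reached $\Roff$,
\begin{equation}
\phi(t)=L\Phi(t)-\Pi\gamma(z(t)), \label{eq:cons}
\end{equation}
and
\begin{equation}
|z_e(t)-Z_e(t)|\le\sum_f|\Pi_{ef}|\,\max_{0\le s\le t}\gamma_f(z_f(s)). \label{eq:shadow}
\end{equation}
Moreover $0\le\gamma_f(z)\le\min(z,z^2/4)$.
\end{theorem}

Equation~\eqref{eq:cons} holds no matter how often or how long devices are held at $\Ron$. Its nonlinear term depends only on the present state. Consequently the error in \eqref{eq:shadow} depends on how deep the devices have gone, but not on the number of pulses.

The reference depths are simple to follow. A unit pulse with reference voltage $\ell_e$ acts as
\begin{equation}
Z_e\mapsto\max(Z_e-\ell_e,\,0). \label{eq:step}
\end{equation}
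A pulse followed by its negative therefore acts as
\begin{equation}
Z_e\mapsto\max(Z_e,\,\ell_e). \label{eq:pair}
\end{equation}
Every device with $\ell_e\le0$ is restored, whatever its value of $\beta_e$. The limit at $\Ron$ thus plays the role of a threshold.

In Write$(i,b)$, the first pulse returns all synapses of input $i$ to $Z=0$. The second prunes those outside $C_b$ to $Z=h$, and the synapses of all other inputs are restored. The forward bias holds the remaining devices at $\Ron$, so they contribute nothing to \eqref{eq:shadow}. The synapses are a small fraction of the devices at each hidden node, which keeps the error below $1$, compared with a stored depth of $h=10\rho$.

\subsection*{Controllability}

Theorem~\ref{th:cons} also determines when every device in a network can be tuned separately. We call a network \emph{locally controllable} if there is a constant $C$ with the following property. For every target vector $c$ with entries in $[0,1]$ and every sufficiently small $\varepsilon>0$, some protocol starts at $z=0$, keeps all depths below $C\varepsilon$, and ends with $|z_e-\varepsilon c_e|\le C\varepsilon^2$ for all $e$. Two hidden nodes are \emph{twins} if they have the same neighbors.

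\begin{theorem}\label{th:ctrl}
\begin{enumerate}
\item[(a)] A network of any depth is locally controllable if and only if, for each device $e$, some terminal potentials $d$ satisfy $(Ld)_e>0$ and $(Ld)_f\le0$ for all $f\ne e$.
\item[(b)] Suppose that each hidden node of a two-layer network is wired, by single devices, to exactly $p\ge2$ inputs and $q\ge2$ outputs. Then the network is locally controllable if and only if it has no twins.
\end{enumerate}
\end{theorem}

Part (b) turns the observation that pruning improves control \cite{Barrows} into an exact criterion near the conductive state. In a fully connected network all hidden nodes are twins. In the pruned $3\times3\times3$ network of Ref.~\cite{Barrows} none are, so its twelve devices can be tuned independently from six terminals. A twin-free layer can contain $\binom Np\binom Kq$ hidden nodes. The number of independently tunable devices can thus be exponential in the number of terminals.

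\section*{Discussion}

Capacity and controllability need not compete in an all-memristive network. With suitable wiring and pulses, every pattern is trainable at every size, with a fixed margin and as few mistakes as the feedback allows. Cycles are not in themselves an obstacle: the first layer of our network alone has $(N-1)(M-1)$ independent cycles. There is no conflict with the impossibility result for crossbars without switches \cite{H1}, which concerns devices without hard limits. Theorem~\ref{th:opt}(c) is a counterpart of that result with hidden nodes.

Our correction differs from that of Ref.~\cite{Barrows}. It drives all outputs, uses a bias input, and steers the input to a new candidate output. We do not prove that the original pulses converge. The Supplementary Theory gives two variants with the same mistake bound. One only depresses the path to the wrong output, as Chialvo and Bak proposed, at the price of $K$ hidden nodes and a reset between patterns. The other applies to devices with a voltage threshold, of the kind used in Ref.~\cite{Carbajal}.

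Several ingredients are borrowed. Integrating Kirchhoff's laws in time is the basis of flux--charge analysis \cite{CF}, and \eqref{eq:Z} is Skorokhod's reflection formula \cite{Sk}. Restoring unselected devices parallels half-select programming of threshold crossbars \cite{Prezioso}. Wiring by constant-weight codes comes from nanowire demultiplexers \cite{Kuekes}. The mistake lower bound is a standard argument for learning with right-or-wrong feedback \cite{AL}. What is new here is the conservation law under saturation, the error bound that is uniform in time, and the training and controllability theorems that follow from them.

The results have clear limits. They assume a common $\Ron$, exact pulse areas, no volatility, and reads that do not disturb the state. Variation in $\beta_e$ is harmless. A mismatch in $\Ron$ or a systematic pulse error, however, would accumulate in threshold-free devices, and we have not proved tolerance to either. The constants are also large: for $\rho=3$, each hidden node has $60N$ bias devices. The pulse areas on the outputs grow in proportion to $D$, so a fixed supply voltage requires longer pulses in larger networks. We report no simulations or experiments. Tolerance to a fixed spread in $\Ron$ is the most important remaining step towards hardware.

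\section*{Methods}

\subsection*{Device model}

We use the model behind the projection operator equation of Refs.~\cite{CTD,Barrows}, with zero volatility:
\begin{equation}
R_e=\Ron x_e+\Roff(1-x_e),\qquad \dot x_e=\Roff\, i_e/\beta_e,\qquad 0\le x_e\le1 .
\end{equation}
A device at a limit remains there, as an ordinary resistor, until its current reverses. With $\chi=1-1/\kappa$, a device that is not held at a limit obeys
\begin{equation}
\frac{d}{dt}\Big(\frac{R_e}{\Ron}\Big)^2=-\frac{2\chi\kappa^2}{\beta_e}\,v_e .
\end{equation}
Let $\beta_0\le\beta_e\le\rho\beta_0$. Measuring voltage times time in units of $\beta_0/(2\chi\kappa^2)$ gives \eqref{eq:dev}, with $k_e=\beta_0/\beta_e$.

\subsection*{Circuit model}

Every hidden node is connected by a path to a terminal, and Kirchhoff's current law fixes the hidden potentials. These are smooth functions of the depths. The dynamics is therefore a Lipschitz vector field projected on a box, and each pulse has a unique absolutely continuous solution \cite{DN}.

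As in the capacity analysis of Ref.~\cite{Barrows}, reading does not change the state. For a two-layer network, reading input $i$ gives
\begin{equation}
I_a\propto\sum_j\frac{g_{ij}g_{ja}}{D_j}, \label{eq:read}
\end{equation}
where $D_j$ is the total conductance at hidden node $j$ and absent devices have $g=0$.

To reset the network, we apply $V>0$ to all inputs, including the bias, and ground the outputs. Every conductance lies in $[1/\kappa,1]$, so each device sees a forward voltage of at least $V/(\kappa D)$. Depths are at most $\rho\kappa^2$. A pulse of area $\rho\kappa^3D$ therefore brings any state to $z=0$.

\appendix
\section{Supplementary Theory}

\subsection{Conservation law}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
Before any device reaches $\Roff$, we have for almost every $t$
\begin{equation}
\frac d{dt}\big[\phi_e+\gamma_e(z_e)\big]=v_e+(1-g_e)\dot z_e=g_ev_e .
\end{equation}
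If the device is moving, the last equality follows from $\dot z_e=-v_e$. If it is held at $z_e=0$, it follows from $g_e=1$. Hence $\phi_e+\gamma_e(z_e)$ is the total charge that has passed through the device.

Charge conservation at the hidden nodes gives $B_h^t(\phi+\gamma)=0$, so $\Pi\phi=-\Pi\gamma$. The voltage law gives $\phi=B_t\Phi+B_hU$, where $U$ is the time integral of the hidden potentials, so $(I-\Pi)\phi=L\Phi$. Adding the two identities proves \eqref{eq:cons}.

The depth starts at zero and follows $-\phi_e$, except that it cannot become negative. By the reflection formula \cite{Sk},
\begin{equation}
z_e(t)=\max_{0\le s\le t}\,[\phi_e(s)-\phi_e(t)] .
\end{equation}
Substituting \eqref{eq:cons} and comparing with \eqref{eq:Z} gives
\begin{equation}
|z_e(t)-Z_e(t)|\le\max_{0\le s\le t}\Big|\sum_f\Pi_{ef}\big[\gamma_f(z_f(s))-\gamma_f(z_f(t))\big]\Big| .
\end{equation}
Each bracket is a difference of two nonnegative numbers, so it is bounded in magnitude by $\max_s\gamma_f(z_f(s))$. This proves \eqref{eq:shadow}. The bounds on $\gamma_f$ follow from $0\le1-g_f(y)\le\min(1,y/2)$.
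\end{proof}

In a two-layer network whose hidden nodes have degree $D$, we have $B_h^tB_h=DI$. Then $|\Pi_{ef}|=1/D$ if $e$ and $f$ meet the same hidden node, and $\Pi_{ef}=0$ otherwise.

\subsection{Wiring of the second layer}

Choose $n$ independent, uniformly random splittings of the outputs into halves. Each separates a given pair of outputs with probability $(K/2)/(K-1)>1/2$. By Hoeffding's inequality \cite{Hoeffding}, fewer than $n/3$ of them separate the pair with probability at most $e^{-2n(1/6)^2}=e^{-n/18}$. There are fewer than $K^2/2$ pairs. For $n=\lceil36\ln K\rceil$, a random wiring therefore has the required property with probability greater than $1/2$. For such a wiring and $a\neq b$,
\begin{equation}
|C_a|=n,\qquad |C_b\setminus C_a|=|C_a\setminus C_b|\ge n/3 . \label{eq:code}
\end{equation}

\subsection{Interference}

Let $\bar u_j$ be the potential of hidden node $j$ in the reference circuit. It is the mean of the potentials at the far ends of the $D$ devices that meet $j$. For the pulse \eqref{eq:pulse},
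\begin{equation}
D\bar u_j=v+(4qDh+D\tau-v)-4qDh+D(\sigma-\tau)\mathbf 1[j\in C_b].
\end{equation}
Thus $\bar u_j=\sigma$ for $j\in C_b$, and $\bar u_j=\tau$ otherwise. We call a pulse \emph{admissible} if $|v|\le3h$ and $|\sigma|,|\tau|\le h$.

\begin{lemma}\label{lem:pin}
If all bias and output devices are at $\Ron$ when an admissible pulse begins, they remain there. Throughout the pulse, the true hidden potentials satisfy $|u_j-\bar u_j|\le h/5$.
\end{lemma}

\begin{proof}
Solve the dynamics with these devices frozen at $g=1$. Let $v_m$ be the potential of input $m$. Subtracting the current law of the true circuit from that of the reference circuit gives
\begin{equation}
D(\bar u_j-u_j)=\sum_{m=1}^N(1-g_{mj})(v_m-u_j).
\end{equation}
Since $0\le1-g_{mj}\le1$ and $|v_m-u_j|\le4h+|\bar u_j-u_j|$,
\begin{equation}
|\bar u_j-u_j|\le\frac{4hN}{D-N}\le\frac{4hN}{J}\le\frac h5 .
\end{equation}
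In particular $|u_j|\le6h/5$. Every output is at a potential of at most $-2Dh$. The bias is at a potential of at least $3h(D-1)/J\ge3h$. Each frozen device therefore has a positive voltage, which holds it at $\Ron$. The frozen solution solves the full dynamics, and by uniqueness it is the solution.
\end{proof}

\begin{lemma}\label{lem:err}
After a reset, apply any sequence of admissible pulses during which $Z_e\le2h$ for every synapse. Then no device reaches $\Roff$, and every synapse satisfies $|z_e-Z_e|\le1$ at all times.
\end{lemma}

\begin{proof}
Consider any interval $[0,t]$ on which no device reaches $\Roff$, and let $z^*$ be the largest depth attained in it. By Lemma~\ref{lem:pin}, only synapses have $\gamma_f\ne0$, and each hidden node meets $N$ of them. Equation~\eqref{eq:shadow} with $\gamma_f(z)\le z$ gives $|z_e-Z_e|\le Nz^*/D$. Hence $z^*\le2h+Nz^*/D$, and
\begin{equation}
|z_e-Z_e|\le\frac{Nz^*}{D}\le\frac{2hN}{D-N}\le\frac{2hN}{J}=1 .
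\end{equation}
It follows that $z^*\le20\rho+1<\kappa^2-1$, because $\kappa^2\ge25\rho$. A device at $\Roff$ has depth at least $\kappa^2-1$. By continuity no device ever reaches it, so the bound holds for all $t$.
\end{proof}

\subsection{Training}

\begin{proof}[Proof of Theorem~\ref{th:train}]
\emph{Reference depths.} Suppose that every synapse has $Z\in\{0,h\}$, as is true after the reset. The reference voltage of synapse $(m,j)$ is $v_m-\bar u_j$. Applying \eqref{eq:step} to the two pulses of Write$(i,b)$ gives the following values.
\begin{center}
\begin{tabular}{lcccc}
\hline
synapse $(m,j)$ & first $\ell$ & depth after it & second $\ell$ & final depth\\
\hline
$m=i,\ j\in C_b$ & $h$ & $0$ & $0$ & $0$\\
$m=i,\ j\notin C_b$ & $2h$ & $0$ & $-h$ & $h$\\
$m\ne i,\ j\in C_b$ & $-h$ & $Z+h$ & $h$ & $Z$\\
$m\ne i,\ j\notin C_b$ & $0$ & $Z$ & $0$ & $Z$\\
\hline
\end{tabular}
\end{center}
Each $Z$ is monotone during a pulse, so none exceeds $2h$, and again $Z\in\{0,h\}$ at the end. By induction, Lemma~\ref{lem:err} applies to any sequence of writes. If the last write on input $i$ was Write$(i,b)$, then between corrections
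\begin{equation}
z_{ij}\le1\quad(j\in C_b),\qquad z_{ij}\ge h-1\quad(j\notin C_b).
\end{equation}

\emph{Readout.} By \eqref{eq:dev}, $g_{ij}\ge2^{-1/2}$ for $j\in C_b$. For $j\notin C_b$,
\begin{equation}
g_{ij}\le\big(1+(10\rho-1)/\rho\big)^{-1/2}\le10^{-1/2}.
\end{equation}
All devices other than synapses have $g=1$. Hence $D-N\le D_j\le D$, and $1\le D/D_j\le1.05$. Put $w_j=g_{ij}D/D_j$. Up to a common factor, \eqref{eq:read} becomes $I_a=\sum_{j\in C_a}w_j$, where
\begin{equation}
0.707\le w_j\le1.05\quad(j\in C_b),\qquad w_j\le\tfrac13\quad(j\notin C_b). \label{eq:w}
\end{equation}
For $a\ne b$, let $\Delta=|C_b\setminus C_a|$. By \eqref{eq:code}, $n-\Delta\le2\Delta$. The terms in $C_a\cap C_b$ cancel from the difference of the two currents, so
\begin{equation}
I_b-I_a\ge\big(0.707-\tfrac13\big)\Delta>0.373\,\Delta,\qquad
I_a\le1.05(n-\Delta)+\tfrac13\Delta<2.44\,\Delta .
\end{equation}
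Therefore $I_b>1.15\,I_a$. The response to each input is the output last written on it, and (a) follows.

\emph{Mistakes.} A mistake on input $i$ advances its response by one, modulo $K$, and leaves all other responses unchanged. If its response is $b_i$ when the target becomes $f_i$, the input makes $(f_i-b_i)\bmod K\le K-1$ mistakes and is then correct. This proves (b). None of the bounds depends on the number of earlier writes, which proves (c).
\end{proof}

With random presentations, the expected time to see every input once is at most $N(1+\ln N)$. At most $K-1$ such rounds are needed, which gives the bound quoted after the theorem.

\subsection{Capacity}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
(a) Present each input $K-1$ times and declare every response wrong. For each input, at least one output has not been tried, and we take it as the target. For a deterministic learner this defines a pattern on which it makes $N(K-1)$ mistakes.

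Now let the targets be uniform and independent. Feedback on other inputs says nothing about a given target. The first $t$ responses to its input try at most $t$ outputs, so they are all wrong with probability at least $1-t/K$. Summing over $t=1,\dots,K-1$ gives $(K-1)/2$ mistakes per input. In Algorithm~\ref{alg}, the number $(f_i-b_i)\bmod K$ is uniform on $\{0,\dots,K-1\}$ and has exactly this mean.

(b) Call two states \emph{close} if their values of $\ln g_e$ differ by less than $\delta$ for every device. Between close states, each nonzero current in \eqref{eq:read} changes by a factor less than $e^{3\delta}=1+\mu$ in either direction. A ratio of two currents then changes by a factor less than $(1+\mu)^2$. Exchanging two winners, each with margin $\mu$, requires a factor of at least $(1+\mu)^2$. Close states therefore cannot realize different patterns with margin $\mu$.

The range $[-\ln\kappa,0]$ of $\ln g_e$ is covered by at most $1+\delta^{-1}\ln\kappa$ half-open intervals of length $\delta$. With $E$ devices, it follows that $K^N\le(1+\delta^{-1}\ln\kappa)^E$.

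(c) Without saturation, $z_e=z_e(0)-\phi_e$. The charge that has flowed from terminal $m$ to hidden node $j$ through a device is then a fixed, strictly increasing function of $\Phi_m-U_j$. These charges sum to zero at each hidden node.

Suppose that two protocols end with $|\Phi_m-\Phi'_m|<\delta$ for all $m$. If $U_j-U_j'\ge\delta$, every charge into node $j$ would be strictly smaller in the first protocol than in the second. This is impossible, since both sums vanish. By symmetry $|U_j-U'_j|<\delta$, and so $|z_e-z_e'|<2\delta$. Since $|d\ln g_e/dz_e|\le1/2$, the two states are close.

Measure all potentials relative to one terminal. Any two terminals are joined by a path of at most four devices, and $|\phi_e|\le\rho\kappa^2$ for each device. The other $T-1$ values $\Phi_m$ therefore lie in $[-4\rho\kappa^2,4\rho\kappa^2]$. Covering this range by half-open intervals of length $\delta$ gives the bound. The argument also allows floating terminals, since it uses only the potentials that they actually take.
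\end{proof}

\subsection{Controllability}

\begin{proof}[Proof of Theorem~\ref{th:ctrl}]
In this proof, implied constants depend on the network but not on $\varepsilon$ or $c$.

(a) \emph{Sufficiency.} Choose a vector $d^e$ for each device as in the statement, scaled so that $(Ld^e)_e=1$. For each $e$ in turn, apply the unit pulses $\varepsilon c_ed^e$ and $-\varepsilon c_ed^e$. By \eqref{eq:pair}, this pair sets $Z_e=\varepsilon c_e$ and restores every other reference depth. Throughout, $Z_f\le C_0\varepsilon$ for some constant $C_0$.

As long as all true depths are at most $2C_0\varepsilon$, equation~\eqref{eq:shadow} with $\gamma_f(z)\le z^2/4$ gives $|z_f-Z_f|=O(\varepsilon^2)$. For small $\varepsilon$ this is less than $C_0\varepsilon$. By continuity the depths never reach $2C_0\varepsilon$, and the final error is $O(\varepsilon^2)$.

\emph{Necessity.} Suppose that no suitable $d$ exists for device $e$. By Farkas' lemma, the rows of $L$ satisfy $L_e=\sum_{f\ne e}\lambda_fL_f$ with all $\lambda_f\ge0$. A maximum of a sum is at most the sum of the maxima, so \eqref{eq:Z} gives
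\begin{equation}
Z_e\le\sum_{f\ne e}\lambda_fZ_f
\end{equation}
for every protocol. Take the target with $c_e=1$ and all other entries zero. A protocol as in the definition of local controllability has $|z-Z|=O(\varepsilon^2)$ by \eqref{eq:shadow}. It would end with $Z_e=\varepsilon+O(\varepsilon^2)$ and $Z_f=O(\varepsilon^2)$ for $f\neq e$. This contradicts the inequality for small $\varepsilon$.

(b) Twins have equal potentials in the reference circuit. The two devices joining them to a common terminal thus have equal rows of $L$, and the condition in (a) fails.

Conversely, suppose that there are no twins, and let $D=p+q$. Consider the device from input $i$ to hidden node $j$. Set all outputs to $1$, input $i$ to $\theta=q/(D-1)$, and all other inputs to $0$. Since $p\ge2$, we have $0<\theta<1$. The hidden nodes wired to $i$ have potential $(\theta+q)/D=\theta$, and the others have potential $q/D$. Every device at input $i$ therefore has zero voltage, and every other device has strictly negative voltage.

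Now lower the other $D-1$ neighbors of $j$ by $\eta$, and lower input $i$ by $\eta(D-2)/(D-1)$. For small $\eta>0$, the strictly negative voltages stay negative. Let $j'$ be a hidden node wired to $i$, and let it share $r$ neighbors other than $i$ with $j$. The voltage across device $(i,j')$ becomes
\begin{equation}
-\eta\,\frac{D-2}{D-1}+\frac\eta D\Big(r+\frac{D-2}{D-1}\Big)=\frac\eta D\,(r-D+2).
\end{equation}
For $j'=j$ we have $r=D-1$, and the voltage is positive. For any other $j'$, the absence of twins gives $r\le D-2$, and the voltage is not positive. This is the condition in (a). For a device in the second layer, exchange the roles of inputs and outputs and negate all potentials, using $q\ge2$.
\end{proof}

\subsection{Variants of the algorithm}

\begin{proposition}[Depression only]
Let $\kappa\ge5\sqrt\rho$. Use $K$ hidden nodes, each wired to its own output, so that $q=1$ and $C_a=\{a\}$. Keep the first layer and the bias as before, and reset before each pattern. When input $i$ gives the wrong output $a$, apply $P_{ia}(h;0,h)$ and then $P_{ia}(-h;0,-h)$. Every pattern is learned with at most $N(K-1)$ mistakes.
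\end{proposition}

\begin{proof}
On the synapses, the second pulse has the opposite reference voltages to the first. In the first pulse, the reference voltage is $h$ on synapse $(i,a)$ and is $0$ or $-h$ on every other synapse. By \eqref{eq:pair}, the correction sets $Z_{ia}=h$ and restores the rest, with $Z\le2h$ throughout. Lemmas~\ref{lem:pin} and~\ref{lem:err} do not use the wiring condition \eqref{eq:code}, so they still apply.

As in \eqref{eq:w}, a synapse that has been depressed gives a current of at most $1/3$, and any other gives at least $0.707$. The synapse leading to the target is never depressed, so a depressed synapse never wins again. Each mistake therefore depresses a new one of the $N(K-1)$ wrong synapses.
\end{proof}

\begin{proposition}[Threshold devices]
Consider Ohmic devices with common limits $\Ron$ and $\Roff\ge4\Ron$, whose resistance never rises under a positive voltage. Suppose that, for some voltage $h$, a device does not change when $|v_e|\le1.2h$. Suppose also that it switches fully within one pulse, to $\Ron$ when $v_e\ge1.8h$ and to $\Roff$ when $v_e\le-1.8h$. Take $J=20N$, and let Write$(i,b)$ consist of $P_{ib}(3h;h,0)$ followed by $P_{ib}(-2h;-h,0)$. Then conclusions (a)--(c) of Theorem~\ref{th:train} hold.
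\end{proposition}

\begin{proof}
A reset of amplitude $1.8h\kappa D$ brings every device to $\Ron$. The estimates in Lemma~\ref{lem:pin} use only $J\ge20N$ and $0<g\le1$. The bias and output devices thus stay at $\Ron$, and $|u_j-\bar u_j|\le0.2h$.

The synapses of inputs other than $i$ see at most $1.2h$ in magnitude and do not change. In the first pulse, every synapse of input $i$ sees at least $1.8h$ and switches to $\Ron$. In the second pulse, those in $C_b$ see at most $1.2h$ in magnitude and remain there. The others see at most $-1.8h$ and switch to $\Roff$. Hence $g_{ij}=1$ for $j\in C_b$ and $g_{ij}\le1/4$ otherwise. The bounds \eqref{eq:w} hold, and the rest of the proof of Theorem~\ref{th:train} is unchanged.
\end{proof}

\end{document}
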